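\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Loc}{\mathbf{Loc}_m}
\newcommand{\AQFT}{\mathbf{AQFT}_m}
\newcommand{\tPFA}{\mathbf{tPFA}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\pair}[1]{\{\!\{#1\}\!\}}

\title{Comparing quantizations of Lorentzian free BV theories:\\
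a short proof via exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Benini, Musante and Schenkel
that the BV and Moyal-Weyl quantizations of a free gauge theory on globally
hyperbolic Lorentzian manifolds define isomorphic time-orderable
prefactorization algebras. On exponentials of linear observables with nilpotent
coefficients, the comparison reduces to expanding a quadratic form, for all
arities at once. The time-slice axiom holds because the Green hyperbolic
operator of the theory is both null-homotopic and invertible on a quotient
complex.
\end{abstract}

\paragraph*{Keywords:} prefactorization algebras, algebraic quantum field
theories, BV formalism, Weyl relations, time-slice axiom.

\paragraph*{MSC 2020:} 81T70, 81T20, 58J45.

\tableofcontents


\section{Introduction and summary}
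A free field theory on Lorentzian manifolds can be quantized by deforming
either the product or the differential of its classical observables. The first
procedure yields an algebraic quantum field theory (AQFT) $\A$. The second is
the BV quantization used by Costello and Gwilliam \cite{CG}, and it yields a
prefactorization algebra $\F$.

Gwilliam and Rejzner \cite{GR} related the two by the time-ordering map, for
theories whose equation of motion is Green hyperbolic. Benini, Perin and
Schenkel \cite{BPS} introduced time-orderable prefactorization algebras,
attached one such algebra $\F_\A$ to every AQFT $\A$, and proved a
model-independent equivalence under additivity and the strict time-slice axiom.
Gauge theories satisfy the time-slice axiom only up to quasi-isomorphism, and in
that setting \cite{BCGS} reduces the general equivalence problem to
spacetime-wise problems without solving them. For free gauge theories, the
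comparison was obtained by Benini, Musante and Schenkel, using the Green's
witnesses of \cite{GreenHyp}. Their main result \cite[Theorem~4.9]{BMS} says
that, for every natural collection of free BV theories, the time-ordering map
$T=\exp(\ii\hbar\Delta_D)$ is an isomorphism $\F\to\F_\A$ of time-orderable
prefactorization algebras satisfying the time-slice axiom.

This paper gives a simpler proof of that theorem, including the assertions that
$\A$, $\F$ and $\F_\A$ satisfy their respective axioms. It has three steps.

The first step is to evaluate every operation on exponentials $e^x$, where $x$
is a linear observable of total degree zero with nilpotent coefficients. These
detect all identities, and no signs appear when they are reordered. The
time-ordering map and the star product act on them by scalar factors,
\[
Te^x=e^{\frac{\ii\hbar}{2}\tau_D(x,x)}\,e^x,\qquad
e^x\star e^y=e^{\frac{\ii\hbar}{2}\tau_{(0)}(x,y)}\,e^{x+y},
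\]
where $\tau_D$ is the Dirac pairing and $\tau_{(0)}$ the Poisson structure.
Expanding the quadratic form $\tau_D(x,x)$ at $x_1+\dots+x_n$ shows that $T$
preserves the $n$-ary time-ordered products. Expanding it at
$x+\epsilon\,dx$, with $\epsilon^2=0$, shows that $T$ preserves the
differentials.

The second step is the time-slice axiom for linear observables. The Green
hyperbolic operator $P=QW+WQ$ is null-homotopic by definition. It is also
bijective on compactly supported sections modulo those supported in a causally
convex neighborhood of a Cauchy surface. Hence this quotient is acyclic.

The third step is transport of structure. The prefactorization axioms are
evident for $\F$, which uses the undeformed product. The homological axioms are
easy for $\F_\A$, which uses the undeformed differential. Since $T$ is an
invertible linear map, each side inherits the axioms of the other.

These steps replace most of the argument in \cite{BMS}. We do not need the
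geometric factorization of time-ordered tuples (Lemma~4.1 there), the three
inductions that rest on it (Proposition~4.2, Lemma~4.8 and Theorem~4.9), the
Dirac multiplication, or the commutation relations between Laplacians. We also
do without the filtration and the Eilenberg-Moore comparison theorem
(Proposition~4.3), and without the explicit quasi-inverse and its two homotopies
(Theorem~3.13). Beyond linear algebra, the only outside input is the standard
causality theory recalled in Subsection~\ref{subsec:Lor}.

The theorem, its constructions and the elementary identities of
Lemma~\ref{lem:tau} are due to \cite{BMS}, and the tools we use have earlier
sources too. The Dirac propagator phase between time-ordered exponentials and
Weyl operators is classical; see Buchholz and Fredenhagen \cite[Section~4]{BF}
for the scalar field. Testing graded identities on even elements is the ``even
rules'' principle \cite{DM}, which is applied to exponentials of Fermi fields
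in \cite{BDFR}. A Hopf algebraic treatment of both kinds of product is given in
\cite{BFFO}. The cutoff in Proposition~\ref{propo:slice} is a version of the
usual one, see \cite[Lemma~4.5.6]{BGP} and \cite{CF}. Our contribution is the
proof assembled from these tools.

The paper is organized as follows. Section~\ref{sec:prelim} fixes conventions
and proves the lemma on exponentials. Section~\ref{sec:witness} derives the two
facts about free BV theories that we need. Section~\ref{sec:quant} defines both
quantizations and compares them in Theorem~\ref{th:main}.


\section{Preliminaries}\label{sec:prelim}

\subsection{Cochain complexes and pairings}
We work over $\bbC$ with the Koszul sign rule, and write $\gamma$ for the
symmetric braiding. Let $(V,d)$ be a cochain complex and $d_\otimes$ the
differential of $V\otimes V$. The graded symmetric algebra $\Sym V$ has a
multiplication $\mu$ and a differential $\Q$, the derivation extending $d$.

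A \emph{pairing} is a homogeneous linear map $\tau:V\otimes V\to\bbC$, written
$\tau(v,w)$. It is \emph{symmetric} if $\tau\gamma=\tau$. A symmetric pairing of
any degree defines an operator on $\Sym V$, its \emph{Laplacian}
\begin{equation}\label{eq:Lap}
\Delta_\tau(v_1\cdots v_k)=\sum_{i<j}\pm\,\tau(v_i,v_j)\,
v_1\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots v_k .
\end{equation}
A pairing of degree zero defines an operator on $\Sym V\otimes\Sym V$ by
\begin{equation}\label{eq:br}
\pair{v_1\cdots v_k,\,w_1\cdots w_l}_\tau=\sum_{i,j}\pm\,\tau(v_i,w_j)\,
v_1\cdots\widehat{v_i}\cdots v_k\otimes w_1\cdots\widehat{w_j}\cdots w_l .
\end{equation}
Hats denote omission, and $\pm$ is the Koszul sign for moving the two paired
factors to the front. These are the operators of
\cite[Definitions~2.4 and~2.6]{BMS}, written out on monomials. Both lower
polynomial degree, so their exponential series terminate on each element.

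\subsection{Exponentials in symmetric algebras}
Let $R$ be the free graded commutative algebra on countably many generators in
each integer degree, modulo the squares of the generators. The square-free
monomials form a basis of $R$. We extend scalars to $R$ by the Koszul rule, so
a homogeneous map $\phi$ acts by
$\phi(r\,a)=(-1)^{|\phi||r|}\,r\,\phi(a)$, and tensor products are taken over
$R$. This extension respects composition, tensor products and the braiding. In
particular, \eqref{eq:Lap} and \eqref{eq:br} remain valid for elements of
$R\otimes V$, with signs computed from total degrees.

A \emph{source} in $V$ is a finite sum $x=\sum_j t_jv_j\in R\otimes V$, where
$v_j\in V$ is homogeneous and $t_j\in R$ has degree $-|v_j|$ and no constant
term. It has total degree zero and is nilpotent in $R\otimes\Sym V$. Hence
$e^x$ is a finite sum, and $e^xe^y=e^{x+y}$.

Given finitely many sources, choose a generator $\epsilon\in R$ of degree $-1$
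occurring in none of them, and put
\[
x':=x+\epsilon\,dx .
\]
This is again a source. Since $\epsilon^2=0$ and sources have degree zero,
\begin{equation}\label{eq:prime}
x'\otimes y'=x\otimes y+\epsilon\,d_\otimes(x\otimes y).
\end{equation}

\begin{lem}\label{lem:exp}
\begin{enumerate}[label=(\alph*)]
\item A homogeneous linear map on $\Sym V_1\otimes\dots\otimes\Sym V_n$ is
determined by its values on the elements $e^{x_1}\otimes\dots\otimes e^{x_n}$,
where $x_i$ ranges over the sources in $V_i$.
\item For sources $x,y$ in $V$,
\[
\Delta_\tau e^x=\tfrac12\tau(x,x)\,e^x,\qquad
\pair{e^x,e^y}_\tau=\tau(x,y)\,e^x\otimes e^y,\qquad
(1+\epsilon\Q)\,e^x=e^{x'}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Given homogeneous $v_1,\dots,v_k$, choose distinct generators $t_j$ of
degree $-|v_j|$. The coefficient of $t_1\cdots t_k$ in
$e^{\sum_j t_jv_j}=\prod_j(1+t_jv_j)$ is $\pm v_1\cdots v_k$. Using disjoint
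sets of generators in the $n$ factors, we obtain every tensor product of
monomials as a coefficient, up to sign.

(b) For elements of degree zero, all signs in \eqref{eq:Lap} and \eqref{eq:br}
are $+$. Thus
\[
\Delta_\tau x^k=\tbinom k2\,\tau(x,x)\,x^{k-2},\qquad
\pair{x^k,y^l}_\tau=kl\,\tau(x,y)\,x^{k-1}\otimes y^{l-1}.
\]
Divide by the factorials and sum. Finally $\Q e^x=(dx)\,e^x$ by the Leibniz
rule, and $e^{x'}=(1+\epsilon\,dx)\,e^x$.
\end{proof}

\subsection{Lorentzian geometry and Green's operators}\label{subsec:Lor}
The objects of $\Loc$ are the oriented and time-oriented globally hyperbolic
Lorentzian $m$-manifolds. Its morphisms are the isometric embeddings that
preserve both orientations and have open, causally convex image. A morphism is
\emph{Cauchy} if its image contains a Cauchy surface of its target. We write
$I^\pm$ and $J^\pm$ for the chronological and causal future and past.

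We use the following facts, see \cite[Chapter~14]{ONeill} and
\cite[Appendix~A.5]{BGP}. Let $M\in\Loc$, let $K,K'\subseteq M$ be compact and
let $\Sigma\subseteq M$ be a Cauchy surface.
\begin{enumerate}[label=(L\arabic*)]
\item The sets $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are
compact.
\item The sets $I^\pm(\Sigma)$ are open,
$M=I^-(\Sigma)\sqcup\Sigma\sqcup I^+(\Sigma)$, and
$J^\pm(\Sigma)=\Sigma\cup I^\pm(\Sigma)$.
\end{enumerate}

A linear differential operator $P$ on a vector bundle over $M$ is \emph{Green
hyperbolic} if there are linear maps $G_\pm$, from compactly supported smooth
sections to smooth sections, such that $PG_\pm v=v=G_\pm Pv$ and
$\supp G_\pm v\subseteq J^\pm(\supp v)$.

\subsection{Algebraic QFTs and time-orderable prefactorization algebras}
A tuple $\und f=(f_i:M_i\to N)_{i=1}^n$ in $\Loc$, with $n\ge0$, is
\emph{time-ordered} if $J^+(f_i(M_i))\cap f_j(M_j)=\emptyset$ whenever $i<j$.
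It is \emph{time-orderable} if $\und f\rho=(f_{\rho(1)},\dots,f_{\rho(n)})$ is
time-ordered for some permutation $\rho$. Two morphisms $f_1,f_2$ are
\emph{causally disjoint} if $(f_1,f_2)$ and $(f_2,f_1)$ are both time-ordered.

\begin{defi}
An object of $\AQFT$ is a functor $\A$ from $\Loc$ to unital differential
graded algebras with two properties. The images of $\A(f_1)$ and $\A(f_2)$
graded commute if $f_1,f_2$ are causally disjoint (\emph{Einstein causality}),
and $\A(f)$ is a quasi-isomorphism if $f$ is Cauchy (\emph{time-slice axiom}).
\end{defi}

\begin{defi}
An object $\F$ of $\tPFA$ consists of cochain complexes $\F(M)$, for
$M\in\Loc$, and cochain maps $\F(\und f):\bigotimes_i\F(M_i)\to\F(N)$, for
time-orderable $\und f$. They are required to satisfy
\begin{equation}\label{eq:axioms}
\F\big(\und f(\und g_1,\dots,\und g_n)\big)
=\F(\und f)\circ\bigotimes_i\F(\und g_i),\qquad
\F(\id)=\id,\qquad
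\F(\und f\sigma)\circ\gamma_\sigma=\F(\und f),
\end{equation}
where $\und f(\und g_1,\dots,\und g_n)=(f_ig_{ij})_{i,j}$ is the composite
tuple and $\gamma_\sigma$ permutes the tensor factors by $\sigma$. In addition,
$\F(f)$ must be a quasi-isomorphism if $f$ is Cauchy (\emph{time-slice axiom}).
A morphism in $\tPFA$ is a family of cochain maps, one for each $M$, that
intertwines the maps $\F(\und f)$.
\end{defi}


\section{Green's witnesses}\label{sec:witness}

\subsection{Free BV theories and their pairings}
We recall \cite[Definitions~3.1, 3.3, 3.5 and~3.10]{BMS}. To have a single
grading throughout, we give a section of the bundle $F^n$ below the shifted
degree $n-1$.

\begin{defi}\label{defi:BV}
A \emph{free BV theory} on $M\in\Loc$ is a graded real vector bundle $F$, of
finite rank in each degree, with the following data. There is a fiberwise
non-degenerate antisymmetric form $(-,-)$ pairing $F^n$ with $F^{1-n}$, and we
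put $\langle\varphi,\psi\rangle=\int_M(\varphi,\psi)\,\mathrm{vol}_M$. There
are linear differential operators $Q$ of degree $1$ and $W$ of degree $-1$ (the
\emph{Green's witness}) such that:
\begin{enumerate}[label=(\roman*)]
\item $Q^2=0$, and $P:=QW+WQ$ is Green hyperbolic in each degree;
\item $QW^2=W^2Q$;
\item for homogeneous sections whose supports have compact intersection,
\[
\langle Q\varphi,\psi\rangle=(-1)^{|\varphi|}\langle\varphi,Q\psi\rangle,
\qquad
\langle W\varphi,\psi\rangle=-(-1)^{|\varphi|}\langle\varphi,W\psi\rangle .
\]
\end{enumerate}
A \emph{natural collection} consists of a free BV theory on each $M\in\Loc$ and
functorial lifts of the morphisms $f:M\to N$ to graded bundle maps $F_M\to F_N$.
The lifts are fiberwise isomorphisms preserving $(-,-)$, and the induced
pullbacks $f^*$ of sections commute with $Q$ and $W$.
\end{defi}

Fix a natural collection. The complex $V_M$ of \emph{linear observables}
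consists of the complexified compactly supported sections of $F_M$, with the
shifted grading and the differential $d=-Q$. Extension by zero gives maps
$f_*:V_M\to V_N$. They commute with $Q$ and $W$ by locality, and they satisfy
$f^*f_*=\id$ and $\langle f_*v,\varphi\rangle=\langle v,f^*\varphi\rangle$.

Let $G_\pm$ be the Green's operators of $P$. On $V_M$ we consider the pairings
\[
\tau_{(-1)}(v,w)=(-1)^{|v|}\langle v,w\rangle,\qquad
\tau_\pm(v,w)=\langle v,WG_\pm w\rangle,
\]
of degrees $1$ and $0$, together with
\[
\tau_{(0)}=\tau_+-\tau_-,\qquad \tau_D=\tfrac12(\tau_++\tau_-).
\]
In \cite{BMS}, $\tau_{(-1)}$ and $\tau_{(0)}$ are the shifted and unshifted
Poisson structures, and $\tau_D$ is the Dirac pairing.

\begin{lem}\label{lem:tau}
\begin{enumerate}[label=(\alph*)]
\item $\tau_\pm\gamma=\tau_\mp$.
\item $\tau_\pm d_\otimes=-\tau_{(-1)}$.
\item The maps $f_*$ preserve $\tau_\pm$.
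\item $\tau_-(f_{1*}v,f_{2*}w)=0$ if $(f_1,f_2)$ is time-ordered.
\end{enumerate}
In particular, $\tau_D$ and $\tau_{(-1)}$ are symmetric.
\end{lem}
\begin{proof}
By (i) and (ii), $P$ commutes with $Q$ and $W$. By (iii), it is formally
self-adjoint. Let $v$ have compact support, and let $u$ be supported in
$J^\pm(K)$ for some compact $K$. Then (L1) allows the integration by parts
\[
\langle v,u\rangle=\langle PG_\mp v,u\rangle=\langle G_\mp v,Pu\rangle .
\]
Taking $u=G_\pm w$ gives $\langle v,G_\pm w\rangle=\langle G_\mp v,w\rangle$.
By non-degeneracy, the same identity shows that such a section $u$ is
determined by $Pu$. Applying this uniqueness three times gives
\[
QG_\pm=G_\pm Q,\qquad WG_\pm=G_\pm W,\qquad f^*G_\pm f_*=G_\pm .
\]
In the last case, $f^*G_\pm f_*w$ is supported in $J^\pm(\supp w)$ because the
image of $f$ is causally convex. This last identity implies (c).

The pairings $\tau_\pm(v,w)$ vanish unless $|w|=-|v|$, so (a) follows from
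\[
\langle w,WG_\pm v\rangle=-\langle WG_\pm v,w\rangle
=(-1)^{|v|}\langle G_\pm v,Ww\rangle=(-1)^{|v|}\langle v,G_\mp Ww\rangle .
\]
For (b), we have
\[
\tau_\pm(dv,w)+(-1)^{|v|}\tau_\pm(v,dw)
=-(-1)^{|v|}\langle v,(QW+WQ)G_\pm w\rangle=-\tau_{(-1)}(v,w).
\]
In (d), the sections $f_{1*}v$ and $WG_-f_{2*}w$ have disjoint supports.
\end{proof}

\subsection{Cauchy morphisms}
\begin{propo}\label{propo:slice}
If $f:M\to N$ is Cauchy, then $f_*:V_M\to V_N$ is a quasi-isomorphism.
\end{propo}
\begin{proof}
Identify $V_M$ with the sections in $V_N$ that are supported in $U=f(M)$. We
must show that $C=V_N/V_M$ is acyclic. The operators $Q$ and $W$ do not enlarge
supports, so they act on $C$, and $P=QW+WQ$ is a cochain map inducing zero on
the cohomology of $C$. It therefore suffices to show that $P$ is bijective
on~$C$.

\emph{Injectivity.} Suppose that $v\in V_N$ and $\supp Pv\subseteq U$. Then
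$v=G_+Pv=G_-Pv$ is supported in $J^+(U)\cap J^-(U)$, which equals $U$ by causal
convexity.

\emph{Surjectivity.} Let $\Sigma\subseteq U$ be a Cauchy surface of $N$. By
(L2), the open sets $I^-(\Sigma)$, $U$ and $I^+(\Sigma)$ cover $N$. Using a
partition of unity, it is enough to find a preimage of the class of a section
$v\in V_N$ supported in $I^-(\Sigma)$ or in $I^+(\Sigma)$. We treat the first
case; the second follows by exchanging $+$ and $-$.

The compact set $J^+(\supp v)\cap J^-(\Sigma)$ lies in the open set
$O=I^-(\Sigma)\cup U$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on this
compact set, and put $u=\chi\,G_+v\in V_N$. On $I^-(\Sigma)$ we have $u=G_+v$,
and hence $Pu=v$ there. Thus the support of $Pu-v$ is contained in
$O\setminus I^-(\Sigma)\subseteq U$, that is, $Pu=v$ in $C$.
\end{proof}


\section{Quantizations and comparison}\label{sec:quant}
Fix $\hbar>0$. Both quantizations live on the graded vector spaces
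$S_M=\Sym V_M$. We also write $f_*:S_M\to S_N$ for the morphism of commutative
differential graded algebras induced by $f$, so that $f_*e^x=e^{f_*x}$.

\subsection{BV quantization}
Let $\F(M)$ be $S_M$ equipped with the operator
\[
\Q_\hbar=\Q+\ii\hbar\,\Delta_{\tau_{(-1)}} .
\]
For a time-orderable tuple $\und f$, define the linear map
\[
\F(\und f)(a_1\otimes\dots\otimes a_n)=(f_{1*}a_1)\cdots(f_{n*}a_n).
\]
These maps satisfy \eqref{eq:axioms}, because $M\mapsto S_M$ is a functor to
graded commutative algebras. The axioms that involve $\Q_\hbar$ will come out
of the comparison.

\subsection{Moyal-Weyl star product}
Let $\A(M)$ be the complex $(S_M,\Q)$ with the product
\[
a\star b=\mu\circ\exp\!\Big(\tfrac{\ii\hbar}{2}\pair{-,-}_{\tau_{(0)}}\Big)
(a\otimes b),
\]
and let $\A(f)=f_*$. Lemma~\ref{lem:exp}(b) gives the Weyl relation
$e^x\star e^y=e^{\frac{\ii\hbar}{2}\tau_{(0)}(x,y)}e^{x+y}$. By bilinearity of
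$\tau_{(0)}$, every bracketing of an iterated product then has the value
\begin{equation}\label{eq:Weyl}
e^{x_1}\star\dots\star e^{x_n}
=\exp\!\Big(\tfrac{\ii\hbar}{2}\sum_{i<j}\tau_{(0)}(x_i,x_j)\Big)\,
e^{x_1+\dots+x_n}.
\end{equation}

\begin{propo}\label{propo:AQFT}
$\A$ is an object of $\AQFT$.
\end{propo}
\begin{proof}
By Lemma~\ref{lem:exp}(a), identities may be checked on exponentials. Equation
\eqref{eq:Weyl} shows that $\star$ is associative with unit $e^0=1$. It is
preserved by $f_*$ by Lemma~\ref{lem:tau}(c). By \eqref{eq:prime} and
Lemma~\ref{lem:tau}(b), we have $\tau_{(0)}(x',y')=\tau_{(0)}(x,y)$. Hence
$(1+\epsilon\Q)(e^x\star e^y)=e^{x'}\star e^{y'}$, and the coefficient of
$\epsilon$ is the Leibniz rule.

If $f_1,f_2$ are causally disjoint, then both $\tau_+$ and $\tau_-$ vanish
between the images of $f_{1*}$ and $f_{2*}$, in either order, by
Lemma~\ref{lem:tau}(a) and (d). So \eqref{eq:Weyl} gives Einstein causality.

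The time-slice axiom follows from Proposition~\ref{propo:slice}, because $\Sym$
preserves quasi-isomorphisms. Indeed, tensor powers do so by the K\"unneth
formula, and $\Sym^kV$ is a natural direct summand of $V^{\otimes k}$ in
characteristic zero.
\end{proof}

Following \cite{BPS}, let $\F_\A(M)$ be the complex $(S_M,\Q)$. For a
time-orderable tuple $\und f$, choose $\rho$ such that $\und f\rho$ is
time-ordered and define
\[
\F_\A(\und f)=\mu_\hbar^{(n)}\circ\gamma_\rho\circ\bigotimes_i f_{i*},
\]
where $\mu_\hbar^{(n)}$ is the $n$-fold star product. This is a cochain map by
Proposition~\ref{propo:AQFT}.

\subsection{Comparison}
Put $\Delta_D=\Delta_{\tau_D}$. The \emph{time-ordering map}
$T=\exp(\ii\hbar\Delta_D)$ is a degree-preserving linear automorphism of each
$S_M$, with inverse $\exp(-\ii\hbar\Delta_D)$. By Lemma~\ref{lem:exp}(b),
\begin{equation}\label{eq:T}
Te^x=e^{q(x)}e^x,\qquad\text{where}\quad q(x):=\tfrac{\ii\hbar}{2}\tau_D(x,x).
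\end{equation}

\begin{theo}[{\cite[Theorem~4.9]{BMS}}]\label{th:main}
For every natural collection of free BV theories, $\F$ and $\F_\A$ are objects
of $\tPFA$, the latter is independent of the choices of $\rho$, and
$T:\F\to\F_\A$ is an isomorphism in $\tPFA$.
\end{theo}
\begin{proof}
We first prove two identities of linear maps,
\begin{equation}\label{eq:two}
T\circ\Q_\hbar=\Q\circ T,\qquad
T\circ\F(\und f)=\F_\A(\und f)\circ T^{\otimes n}.
\end{equation}
By Lemma~\ref{lem:exp}(a), it suffices to check them on exponentials.

\medskip\noindent\textbf{Differentials.}
By \eqref{eq:prime} and Lemma~\ref{lem:tau}(b),
$q(x)-q(x')=\tfrac{\ii\hbar}{2}\,\epsilon\,\tau_{(-1)}(x,x)$. Using
Lemma~\ref{lem:exp}(b) and $\epsilon^2=0$, we obtain
\[
(1+\epsilon\Q_\hbar)\,e^x
=e^{x'}+\tfrac{\ii\hbar}{2}\,\epsilon\,\tau_{(-1)}(x,x)\,e^x
=e^{q(x)-q(x')}\,e^{x'}.
\]
Applying $T$ and using \eqref{eq:T} gives
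\[
T(1+\epsilon\Q_\hbar)\,e^x=e^{q(x)}e^{x'}=(1+\epsilon\Q)\,Te^x .
\]
The coefficient of $\epsilon$ is the first identity.

\medskip\noindent\textbf{Time-ordered products.}
Let $x_i$ be a source in $V_{M_i}$, and put $y_i=f_{i*}x_i$ and
$y=\sum_iy_i$. Exponentials are permuted without signs, so after relabeling we
may assume that $\rho=\id$. Lemma~\ref{lem:tau}(c) gives $q(x_i)=q(y_i)$.
Hence, by \eqref{eq:T} and \eqref{eq:Weyl}, the two sides of the second
identity send $e^{x_1}\otimes\dots\otimes e^{x_n}$ to
\[
e^{q(y)}\,e^y\qquad\text{and}\qquad
\exp\!\Big(\sum_iq(y_i)+\tfrac{\ii\hbar}{2}\sum_{i<j}\tau_{(0)}(y_i,y_j)\Big)
\,e^y .
\]
Since $\tau_D$ is symmetric,
\[
q(y)=\sum_iq(y_i)+\ii\hbar\sum_{i<j}\tau_D(y_i,y_j).
\]
As $\tau_D-\tfrac12\tau_{(0)}=\tau_-$, the two exponents differ by
$\ii\hbar\sum_{i<j}\tau_-(y_i,y_j)$. This vanishes by
Lemma~\ref{lem:tau}(d).

\medskip\noindent\textbf{Axioms.}
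By \eqref{eq:two}, the data of $\F$ and $\F_\A$ are conjugate under the
invertible maps $T$. On $\F_\A$ the differential squares to zero, the products
are cochain maps and the time-slice axiom holds, by
Proposition~\ref{propo:AQFT}. The same is therefore true of $\F$. The products
of $\F$ do not involve $\rho$ and satisfy \eqref{eq:axioms}, so those of
$\F_\A$ are independent of $\rho$ and satisfy \eqref{eq:axioms}. Thus both are
objects of $\tPFA$, and \eqref{eq:two} says that $T$ is an isomorphism between
them.
\end{proof}

\begin{rem}
Condition (ii) of Definition~\ref{defi:BV} was used only to obtain
$WG_\pm=G_\pm W$. It can be dropped if one defines
$\tau_\pm(v,w)=\tfrac12\langle v,(WG_\pm+G_\pm W)w\rangle$. Indeed, the
computation for Lemma~\ref{lem:tau}(a) shows that $\gamma$ exchanges the
pairings defined by $WG_\pm$ and $G_\mp W$, while (b), (c) and (d) hold for each
summand separately. The rest of the proof is unchanged.
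\end{rem}

\begin{ex}
Theorem~\ref{th:main} applies to the Klein-Gordon field, linear Chern-Simons
theory and Maxwell $p$-forms, whose natural collections are described in
\cite[Example~3.11]{BMS}. In each case, two linear observables satisfy
$T(vw)-v\star w=\ii\hbar\,\tau_-(v,w)$, which vanishes when $v$ is supported
outside the causal past of $\supp w$. The second part of the proof above is the
exponentiated form of this observation.
\end{ex}


\end{document}
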